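\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\prf}[1]{\medskip\noindent{\it #1}\ }
\begin{document}

\centerline{\bf On the Skitovich--Darmois theorem for the group of $p$-adic numbers}
\centerline{\bf and an arbitrary number of linear forms}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\xi_1,\dots,\xi_n$ be independent random variables with values in the group $\Omega_p$ of $p$-adic numbers, and let $L_1,\dots,L_m$ be linear forms of them with nonzero coefficients. For $m=n$ we find all distributions of the $\xi_j$ under which the forms are independent. For arbitrary $m$ and $n$ we determine when independence forces degeneracy, and exactly which of the distributions can simultaneously fail to be idempotent. The proofs rest on a theorem valid on all second countable locally compact Abelian groups. It describes all solutions of the Skitovich--Darmois problem for an invertible system of linear forms, with no assumptions on the distributions.
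\end{abstract}

\section{Introduction}

By the Skitovich--Darmois theorem, two linear forms of independent real random variables with nonzero coefficients can be independent only if the variables are Gaussian. Ghurye and Olkin extended this to random vectors (see \cite[Ch.~3]{KLR}). Group versions, in which the coefficients are topological automorphisms, have been studied extensively (see \cite{FeBook}, and \cite{Fe26} for recent work). On a totally disconnected group the part of the Gaussian laws is taken by the idempotent distributions, that is, by shifts of Haar distributions of compact subgroups. Mazur \cite{Ma} proved that the independence of $n$ forms of $n$ variables implies idempotence on discrete groups. He also found the compact totally disconnected groups on which this is so. For $n=2$ the latter result is due to Feldman and Graczyk \cite{FG}.

On $\Omega_p$ the answer depends on the coefficients. Feldman \cite{Fe} considered the forms $\xi_1+\xi_2$ and $\xi_1+\alpha\xi_2$, where $\alpha$ has valuation $k$. He showed that their independence makes both distributions idempotent if $k=0$ and at least one of them idempotent if $|k|=1$, while for $|k|\ge2$ neither has to be. Myronyuk \cite{My} treated three forms of three variables. By an analysis of cases she found the coefficients for which all three distributions must be idempotent. These are the closest earlier results known to us. Neither paper gives a list of all solutions.

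We remove the restriction on the number of variables and forms. Theorem~1 lists all solutions for $n$ forms of $n$ variables. Theorem~2 settles the questions of degeneracy and idempotence for $m$ forms of $n$ variables, including the classical setting $m=2$. Both are deduced from Theorem~3, which describes all solutions for an invertible system of forms on arbitrary locally compact Abelian groups. It also gives a $p$-adic analogue of the Ghurye--Olkin theorem. For $m<n$ we do not list all solutions, and we show that the description in Theorem~3 is false in that case.

Some related ideas should be mentioned. Evans \cite{Ev} regards Haar distributions as the Gaussian laws over a local field and identifies their independence with non-Archimedean orthogonality. Lemma~3 below is a matrix form of this fact. Lemma~2 has a counterpart for $\mathbb R^d$ in the uniqueness theorem of Gutch and Theis \cite{GT} for decompositions into independent subspaces. An identifiability theorem over prime fields was proved by Yeredor \cite{Ye}. Iterating a functional equation so as to obtain a sum of infinitesimal terms is a classical device, and the averaging in Lemma~4 is taken from \cite[Lemma~2]{Fe}.

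\section{Definitions and notation}

All groups are second countable, locally compact and Abelian. We write $Y$ for the character group of $X$, $(x,y)$ for the pairing, and $K^\perp$ for the annihilator of a set $K$. The adjoint of a homomorphism $\alpha$ is $\widetilde\alpha$, and $I$ is the identity map. For a distribution $\mu$ on $X$, let $\widehat\mu$ be its characteristic function and $\sigma(\mu)$ its support. The symbols $E_x$, $m_K$ and $I(X)$ stand for the point mass at $x$, the Haar distribution of a compact subgroup $K$, and the set of all distributions $m_K*E_x$.

A distribution is {\it Gaussian} if its characteristic function is $(x_0,y)e^{-\varphi(y)}$, where $\varphi\ge0$ is continuous and
\begin{equation}\label{quad}
\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v),\qquad u,v\in Y .
\end{equation}
On a totally disconnected group every Gaussian distribution is degenerate \cite[Ch.~IV]{P}.

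Put $S(\mu)=\{x:\mu*E_x=\mu\}$, and let $H(\mu)$ be the closed subgroup generated by $\sigma(\mu)-\sigma(\mu)$. Then
\[
S(\mu)=\{y:\widehat\mu(y)\ne0\}^\perp,\qquad H(\mu)^\perp=\{y:|\widehat\mu(y)|=1\}.
\]
The set $\{\widehat\mu\ne0\}$ is open. Hence $S(\mu)$ is compact, and this set generates $S(\mu)^\perp$, the character group of $X/S(\mu)$. For a product measure, $S$ and $H$ are the products of the corresponding subgroups of the factors. If $K$ is a compact subgroup, every distribution on $X/K$ is the image of exactly one $K$-invariant distribution on $X$.

Let $|\cdot|$ be the absolute value on $\Omega_p$, with $|p|=p^{-1}$, and let $\Delta_p$ be the ring of $p$-adic integers. We identify $\Omega_p$ with its character group, so that $\widetilde\alpha=\alpha$ for multiplication by $\alpha$. A {\it ball} is a subgroup $\{|x|\le r\}$ with radius $r\in p^{\mathbb Z}\cup\{0\}$. The balls are exactly the proper closed subgroups of $\Omega_p$. For a distribution $\mu$ on $\Omega_p$ put
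\[
r(\mu)=\mbox{the radius of }S(\mu),\qquad R(\mu)=\mbox{the diameter of }\sigma(\mu).
\]
Thus $r(\mu)\le R(\mu)\le\infty$, and $\mu\in I(\Omega_p)$ if and only if $r(\mu)=R(\mu)$.

Given an $m\times n$ matrix $A=(\alpha_{ij})$, consider the forms
\[
L_i=\alpha_{i1}\xi_1+\dots+\alpha_{in}\xi_n,\qquad i=1,\dots,m,
\]
where the $\xi_j$ are independent with distributions $\mu_j$. We call $(\mu_1,\dots,\mu_n)$ a {\it solution} for $A$ if $L_1,\dots,L_m$ are independent. A solution is {\it trivial} if all $\mu_j$ are degenerate. Shifting the $\mu_j$ preserves solutions.

Let the entries of $A$ lie in $\Omega_p\setminus\{0\}$. Denote the $j$th column by $a_j$. For a set $B$ of $m$ indices, let $A_B$ be the square matrix with columns $a_j$, $j\in B$. The {\it weight} of a bijection $\tau:B\to\{1,\dots,m\}$ is
\[
\omega(\tau)=\prod_{j\in B}|\alpha_{\tau(j)j}| .
\]
A bijection of largest weight is called {\it maximal}. By the ultrametric inequality, $|\det A_B|\le\max_\tau\omega(\tau)$. We call $A_B$ {\it tight} if equality holds. A tight matrix is nonsingular.

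\section{The main theorems}

\noindent{\bf Theorem 1}\ {\it Let $n\ge2$, and let $A$ be an $n\times n$ matrix with entries in $\Omega_p\setminus\{0\}$. Number the forms so that the identity permutation is maximal.

$1.$ If $A$ is not tight, then every solution is trivial.

$2.$ If $A$ is tight, then $(\mu_1,\dots,\mu_n)$ is a solution if and only if
\begin{equation}\label{main}
|\alpha_{ij}|\,R(\mu_j)\le|\alpha_{ii}|\,r(\mu_i)\qquad\mbox{for all }i\ne j .
\end{equation}
In a nontrivial solution $0<r(\mu_j)\le R(\mu_j)<\infty$ for all $j$.

$3.$ Let $A$ be tight, and let $\delta_1,\dots,\delta_n\ge0$ be integers. A nontrivial solution with $R(\mu_j)=p^{\delta_j}r(\mu_j)$ for all $j$ exists if and only if every permutation $\tau$ satisfies
\begin{equation}\label{cyc}
\omega(\tau)\prod_{j:\,\tau(j)\ne j}p^{\delta_j}\le\omega({\rm id}).
\end{equation}
In particular, $\mu_j$ is idempotent in every solution if and only if $\tau(j)\ne j$ for some maximal $\tau$.}

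\head{Theorem 2}{\it Let $m\ge2$, and let $A$ be an $m\times n$ matrix with entries in $\Omega_p\setminus\{0\}$. Let $C$ be the set of those $j$ for which $a_j$ is not a linear combination of the other columns.

$1.$ A nontrivial solution exists if and only if some $A_B$ is tight.

$2.$ Let $J\subset\{1,\dots,n\}$. A nontrivial solution with $\{j:\mu_j\notin I(\Omega_p)\}=J$ exists if and only if there are a tight $A_B$ and a maximal bijection $\pi:B\to\{1,\dots,m\}$ such that
\begin{equation}\label{rect}
\omega(\tau)\,p^{\#\{j\in J\cap C:\ \tau(j)\ne\pi(j)\}}\le\omega(\pi)
\end{equation}
for all bijections $\tau:B\to\{1,\dots,m\}$. In this case the solution can be chosen with $r(\mu_j)=0$ for all $j\in J\setminus C$.}

\medskip

Note that $C\subset B$ whenever $A_B$ is nonsingular, so (\ref{rect}) makes sense.

\head{Theorem 3}{\it Let $X_1,\dots,X_n$ and $X'_1,\dots,X'_m$ be second countable locally compact Abelian groups. Let $A=(\alpha_{ij})$, $\alpha_{ij}:X_j\to X'_i$, be a topological isomorphism of $\prod X_j$ onto $\prod X'_i$. Distributions $\mu_j$ on $X_j$ form a solution for $A$ if and only if there are compact subgroups $K_j\subset X_j$, $K'_i\subset X'_i$ with
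\begin{equation}\label{latt}
A(K_1\times\dots\times K_n)=K'_1\times\dots\times K'_m
\end{equation}
for which the following two conditions hold. Here
\[
G_{ij}=\{x\in X_j:\ \alpha_{lj}x\in K'_l\ \mbox{ for all } l\ne i\}.
\]

$(i)$ Each $\mu_j$ is $K_j$-invariant, and its image on $X_j/K_j$ is $\gamma_j*\lambda_{1j}*\dots*\lambda_{mj}$, where $\gamma_j$ is Gaussian and $\lambda_{ij}$ is concentrated on $G_{ij}/K_j$.

$(ii)$ The map $\prod X_j/K_j\to\prod X'_i/K'_i$ induced by $A$ carries $\gamma_1\otimes\dots\otimes\gamma_n$ to a product measure.

If all $X_j$ are totally disconnected, then $(i)$ and $(ii)$ can be replaced by
\begin{equation}\label{td}
\mu_j=E_{x_j}*m_{K_j}*\lambda_{1j}*\dots*\lambda_{mj},\qquad \sigma(\lambda_{ij})\subset G_{ij}.
\end{equation}}

The proofs require five lemmas. The first one collects known results.

\head{Lemma 1}(\cite[Ch.~III, \S2; Ch.~IV, \S\S4, 5, 7]{P}) {\it $(a)$ If $\mu=\lambda_N*\nu_N$ for all $N$, then there are $x_N$ such that the sequences $\lambda_N*E_{x_N}$ and $\nu_N*E_{-x_N}$ are relatively compact.

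$(b)$ Suppose that shifts of the row convolutions of a uniformly infinitesimal triangular array of distributions converge to $\gamma$, and that $\widehat\gamma$ has no zeros. Then $\gamma$ is infinitely divisible and
\begin{equation}\label{LK}
\widehat\gamma(y)=(x_0,y)\exp\Big\{\int[(x,y)-1-ig(x,y)]\,dF(x)-\varphi(y)\Big\}.
\end{equation}
Here $g$ is real, $F$ is a $\sigma$-finite measure on $X\setminus\{0\}$ which integrates every function $1-{\rm Re}(x,y)$, and $\varphi\ge0$ is a continuous solution of $(\ref{quad})$.}

\bigskip

A {\it decomposition} of $X$ is a finite family of continuous endomorphisms $e_j$ with $\sum e_j=I$ and $e_je_k=0$ for $j\ne k$. A distribution $\mu$ {\it splits} along $(e_j)$ if the variables $e_j\xi$ are independent when $\xi$ has distribution $\mu$. Equivalently, $\widehat\mu(y)=\prod_j\widehat\mu(\widetilde e_jy)$ for all $y$.

\head{Lemma 2}{\it Let $\mu$ split along two decompositions $(e_j)$ and $(f_i)$ of $X$, and let the set $D=\{\widehat\mu\ne0\}$ generate $Y$. Then $\mu$ is the convolution of a Gaussian distribution $\gamma$, which splits along both decompositions, and of distributions $\lambda_{ij}$ concentrated on the subgroups $X_{ij}=e_j(X)\cap f_i(X)$.}

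\prf{Proof} Put $P_j=\widetilde e_j$ and $Q_i=\widetilde f_i$, and call these symbols {\it letters}. We have
\begin{equation}\label{split}
\widehat\mu(y)=\prod_j\widehat\mu(P_jy)=\prod_i\widehat\mu(Q_iy).
\end{equation}
Let $\psi=-\log|\widehat\mu|^2$, with values in $[0,\infty]$. For every letter $T$, (\ref{split}) gives
\begin{equation}\label{add}
\psi(y)=\psi(Ty)+\psi((I-T)y).
\end{equation}
In particular, $T$ and $I-T$ map $D$ into $D$. Put $d=(1-e^{-\psi})^{1/2}$, so that $d^2\le\psi$. If $\xi,\xi'$ are independent with distribution $\mu$, then $\sqrt2\,d(y)$ is the $L^2$-norm of $1-(\xi-\xi',y)$. Hence $d(y\pm z)\le d(y)+d(z)$.

\medskip

{\bf 1.} {\it The factors.} Consider the formal words $w=Q_{i_N}P_{j_N}\cdots Q_{i_1}P_{j_1}$. Let $W_N$ be the set of those which are not of the form $(Q_iP_j)^N$. Iterating (\ref{split}), we get
\[
\widehat\mu(y)=\prod_{w\in W_N}\widehat\mu(wy)\cdot\prod_{i,j}\widehat\mu\big((Q_iP_j)^Ny\big).
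\]
Each factor is a characteristic function. Apply Lemma~1$(a)$ repeatedly and pass to a subsequence of the $N$. Then shifts of the distributions corresponding to $\widehat\mu((Q_iP_j)^Ny)$ converge to some $\lambda_{ij}$, and shifts of those corresponding to the product over $W_N$ converge to some $\gamma$. The shifts can be chosen so that $\mu$ is the convolution of $\gamma$ and all the $\lambda_{ij}$.

Put $\psi_{ij}=-\log|\widehat\lambda_{ij}|^2$ and $q=-\log|\widehat\gamma|^2$. Then
\begin{equation}\label{lim}
\psi=q+\sum_{i,j}\psi_{ij},\qquad \psi_{ij}(y)=\lim_{N\to\infty}\psi\big((Q_iP_j)^Ny\big).
\end{equation}
The limit exists along the whole sequence, which is nonincreasing by (\ref{add}).

\medskip

{\bf 2.} {\it The support of $\lambda_{ij}$.} Write $P=P_j$, $Q=Q_i$, $P'=I-P$, $Q'=I-Q$. Clearly $\psi_{ij}(P'y)=0$ for all $y$. Both $PQPQ'$ and $PQ'P'Q'$ are equal to $PQ'-PQ'PQ'$. By induction $(PQ)^kPQ'=PQ'(P'Q')^k$, and therefore
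\[
(QP)^{k+1}Q'y=QPz_k,\qquad\mbox{where }z_k=Q'(P'Q')^ky .
\]
Let $y\in D$. Since $z_{k+1}=Q'P'z_k$, (\ref{add}) gives $\psi(z_k)\ge\psi(Pz_k)+\psi(z_{k+1})$. So $\sum_k\psi(Pz_k)\le\psi(y)<\infty$, and $\psi(QPz_k)\le\psi(Pz_k)\to0$. Thus $\psi_{ij}(Q'y)=0$ for $y\in D$.

The zeros of $\psi_{ij}$ form a subgroup, and $D$ generates $Y$. Hence $\psi_{ij}$ vanishes on $P'Y+Q'Y$, whose annihilator is $X_{ij}$. So $\lambda_{ij}$ is concentrated on a coset of $X_{ij}$. Transferring a shift to $\gamma$, we may assume that it is concentrated on $X_{ij}$ itself.

It follows that $\psi_{ij}(Ty)=\psi_{ij}(y)$ if $T$ is the letter $P_j$ or $Q_i$, and that $\psi_{ij}(Ty)=0$ for every other letter. Together with (\ref{lim}), this gives for $y\in D$
\begin{gather}
q(y)=\sum_jq(P_jy)=\sum_iq(Q_iy),\label{q1}\\
q(wy)=\psi(wy),\qquad w\in W_N,\label{q2}\\
q\big((Q_iP_j)^Ny\big)\le\psi\big((Q_iP_j)^Ny\big)-\psi_{ij}(y)\to0,\qquad N\to\infty.\label{q3}
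\end{gather}

{\bf 3.} {\it The distribution $\gamma$ is infinitely divisible.} We claim that
\begin{equation}\label{inf}
\max_{w\in W_N}\psi(wy)\to0,\qquad y\in D .
\end{equation}
Suppose that this fails for some $y\in D$. By (\ref{q2}) there are $\varepsilon>0$ and arbitrarily long words $w$ with $q(wy)\ge\varepsilon$. By (\ref{q1}), applying a letter does not increase $q$ on $D$. K\"onig's lemma therefore yields letters $T_1,T_2,\dots$, alternately of type $P$ and of type $Q$, such that $y_k=T_k\cdots T_1y$ satisfies $q(y_k)\ge\varepsilon$ for all $k$. By (\ref{add}),
\[
\psi(y_k-y_{k+1})=\psi(y_k)-\psi(y_{k+1})\to0 .
\]
Since $d$ is subadditive, also $\psi(y_k-y_{k+2})\to0$. If $T_{k+2}\ne T_k$, then $y_k=T_k(y_k-y_{k+2})$, so that $\varepsilon\le\psi(y_k)\le\psi(y_k-y_{k+2})$. Hence $T_{k+2}=T_k$ for all large $k$. Then $y_{2k+2N}=(Q_iP_j)^Ny_{2k}$ for some $i,j,k$ and all $N$. This contradicts (\ref{q3}) and proves (\ref{inf}).

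For $y\in D$ we also have $\sum_{w\in W_N}d^2(wy)\le\psi(y)$. Every element of $Y$ is a finite sum of elements of $D$. So for all $y\in Y$
\[
\max_{w\in W_N}d(wy)\to0,\qquad \sup_N\sum_{w\in W_N}d^2(wy)<\infty .
\]
Since $|\widehat\gamma(y)|^2$ is a limit of the products $\prod_{w\in W_N}(1-d^2(wy))$, the function $\widehat\gamma$ has no zeros.

Let $\nu_w$ be the distribution with characteristic function $\widehat\mu(wy)$, and let $\rho$ be a bounded invariant metric on $X$. For any choice of $w_N\in W_N$, the symmetrizations of $\nu_{w_N}$ converge to $E_0$ by the continuity theorem. Hence $\iint\rho(x,x')\,d\nu_w(x)\,d\nu_w(x')\to0$ uniformly in $w\in W_N$. Choose $x_w$ so that $\int\rho(x,x_w)\,d\nu_w(x)$ does not exceed this double integral. The array $\nu_w*E_{-x_w}$, $w\in W_N$, is then uniformly infinitesimal. By Lemma~1$(b)$, $\widehat\gamma$ has the form (\ref{LK}), and so
\begin{equation}\label{qF}
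q(y)=2\varphi(y)+2\int(1-{\rm Re}(x,y))\,dF(x).
\end{equation}

{\bf 4.} {\it The distribution $\gamma$ is Gaussian.} Let $y,y'\in D$ and $j\ne k$. Put $u=P_jy$ and $v=P_ky'$. Then $u\pm v\in D$ by (\ref{split}), and $q(u\pm v)=q(u)+q(v)$ by (\ref{q1}). Using (\ref{qF}) and (\ref{quad}), we obtain
\begin{align*}
0&=q(u+v)+q(u-v)-2q(u)-2q(v)\\
&=-4\int(1-{\rm Re}(x,u))(1-{\rm Re}(x,v))\,dF(x).
\end{align*}
Let $y$ and $y'$ run through a countable dense subset $D_0$ of $D$. Since $D_0^\perp=\{0\}$, for $F$-almost every $x$ either $e_jx=0$ or $e_kx=0$. So $F$ is concentrated on $\bigcup_je_j(X)$. In the same way it is concentrated on $\bigcup_if_i(X)$, and hence on $\bigcup_{i,j}X_{ij}$.

For $x\in X_{ij}$ we have $(x,(Q_iP_j)^Ny)=(x,y)$. By (\ref{qF}) and (\ref{q3}),
\[
2\int_{X_{ij}}(1-{\rm Re}(x,y))\,dF(x)\le q\big((Q_iP_j)^Ny\big)\to0,\qquad y\in D_0 .
\]
Thus $F=0$, and $\gamma$ is Gaussian with $q=2\varphi$.

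Finally, the function $\varphi(u+v)-\varphi(u)-\varphi(v)$ is biadditive. For $j\ne k$ it vanishes on $P_jD\times P_kD$, and hence on $P_jY\times P_kY$. So $\gamma$ splits along $(e_j)$, and likewise along $(f_i)$. $\Box$

\head{Lemma 3}{\it Let $A$ be a square matrix with entries in $\Omega_p\setminus\{0\}$, and let $\pi$ be a maximal permutation. Let $K_j$ and $K'_i$ be balls of positive radii $r_j$ and $r'_i$. Then $(\ref{latt})$ holds if and only if $A$ is tight and $|\alpha_{ij}|r_j\le r'_i$ for all $i,j$, with equality for $i=\pi(j)$.}

\prf{Proof} The inequalities say that $A(\prod K_j)\subset\prod K'_i$. If they hold, then
\[
|\det A|\prod_jr_j\le\prod_j|\alpha_{\pi(j)j}|\,r_j\le\prod_ir'_i .
\]
The outer terms are the Haar measures of the two subgroups. So the subgroups coincide if and only if both inequalities in this chain are equalities. $\Box$

\head{Lemma 4}{\it Let $A$ be as in Theorem~$2$, and let $(\mu_j)$ be a nontrivial solution. Then all the subgroups $H_j=H(\mu_j)$ are balls. Moreover, there is a tight $A_B$ such that $H_j\ne\{0\}$ for $j\in B$ and
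\begin{equation}\label{basis}
\sum_{j=1}^nH_ja_j=\bigoplus_{j\in B}H_ja_j .
\end{equation}}

\prf{Proof} Put $\psi_j=-\log|\widehat\mu_j|^2$. Choose a nonzero ball $U$ such that each $\psi_j$ is finite on $\alpha_{1j}U$. Let $v$ be so small that $\alpha_{2j}v\in\alpha_{1j}U$ for all $j$. Since $L_1$ and $L_2$ are independent,
\[
\sum_j\psi_j(\alpha_{1j}u+\alpha_{2j}v)=\sum_j\psi_j(\alpha_{1j}u)+\sum_j\psi_j(\alpha_{2j}v),\qquad u\in U .
\]
Averaging over $u\in U$ gives $\sum_j\psi_j(\alpha_{2j}v)=0$. So $|\widehat\mu_j|=1$ near zero, and $H_j$ is compact.

The subgroup $H$ of the distribution of $(L_1,\dots,L_m)$ is therefore $\Lambda=\sum_jH_ja_j$. By independence, $\Lambda$ is the product of the balls $H'_i=\sum_j\alpha_{ij}H_j$, all of which are nonzero. So $\Lambda$ is a free $\Delta_p$-module of rank $m$. It is generated by the vectors $h_ja_j$, where $H_j=h_j\Delta_p$. Choose $m$ of these vectors which form a basis of $\Lambda/p\Lambda$. By Nakayama's lemma they form a basis of $\Lambda$. This gives (\ref{basis}), and $A_B$ is tight by Lemma~3. $\Box$

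\head{Lemma 5}{\it Let $a_j$, $j\in M$, be finitely many vectors in $\Omega_p^m$, each of which is a linear combination of the others. Let $K_j$ be nonzero balls, and let $M_0\subset M$. Then there are nondegenerate distributions $\nu_j$, $j\in M_0$, with $r(\nu_j)=0$ and the following property. If $\theta_j$ are independent with distributions $m_{K_j}$, then replacing $m_{K_j}$ by $\nu_j$ for all $j\in M_0$ does not change the distribution of $\sum_{j\in M}\theta_ja_j$.}

\prf{Proof} We may assume that $M_0\ne\emptyset$. Write $a_j=\sum_{k\ne j}c_{jk}a_k$, and take $c\ge1$ with $|c_{jk}|\le c$ for all $j,k$. Let $b$ be the largest of the radii of the balls $K_j^\perp$. Choose $z_1,z_2,\ldots\in\Omega_p$ with $|z_1|>cb$ and $|z_{l+1}|>c|z_l|$. Partition the positive integers into infinite sets $Z_j$, $j\in M_0$. For $j\in M_0$ let $\nu_j$ have the density
\[
1+\sum_{l\in Z_j}2^{-l}\,{\rm Re}(x,z_l)
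\]
with respect to $m_{K_j}$. For the other $j$ put $\nu_j=m_{K_j}$ and $Z_j=\emptyset$.

Then $\widehat\nu_j=1$ on $K_j^\perp$. Outside $K_j^\perp$, the function $\widehat\nu_j$ is nonzero precisely on the cosets $\pm z_l+K_j^\perp$, $l\in Z_j$. For $j\in M_0$ these cosets form an unbounded set, so $r(\nu_j)=0$. Being absolutely continuous, $\nu_j$ is nondegenerate.

The characteristic function of the new sum at $u\in\Omega_p^m$ is $\prod_j\widehat\nu_j(u\cdot a_j)$. It equals $1$ if $u\cdot a_j\in K_j^\perp$ for all $j$. We have to show that it vanishes otherwise. Suppose that it does not, and choose $j$ with the largest $|u\cdot a_j|$. Then $|u\cdot a_j|=|z_l|$ for some $l\in Z_j$. For $k\ne j$, the number $|u\cdot a_k|$ is either at most $b$ or equal to $|z_{l'}|$ with $l'<l$. Hence $|u\cdot a_j|>c\max_{k\ne j}|u\cdot a_k|$, which contradicts $a_j=\sum_{k\ne j}c_{jk}a_k$. $\Box$

\bigskip

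\prf{Proof of Theorem 3} Let $(\mu_j)$ be a solution, and put $\mu=\mu_1\otimes\dots\otimes\mu_n$. Let $K_j=S(\mu_j)$, and let $K'_i$ be the subgroup $S$ of the distribution of $L_i$. Both $\mu$ and its image under $A$ are product measures, so (\ref{latt}) holds. Hence $A$ induces a topological isomorphism $\bar A$ of $X=\prod X_j/K_j$ onto $\prod X'_i/K'_i$.

Let $e_j$ be the coordinate projections of $X$. Let $f_i$ be the coordinate projections of $\prod X'_i/K'_i$, transferred to $X$ by $\bar A$. The image of $\mu$ on $X$ splits along both decompositions, and the set where its characteristic function is nonzero generates $Y$. Moreover, $e_j(X)\cap f_i(X)$ is the subgroup $G_{ij}/K_j$ of the $j$th factor. Apply Lemma~2. Since $\gamma$ splits along $(e_j)$, it is the product of its Gaussian marginals $\gamma_j$, and we get $(i)$. Since $\gamma$ splits along $(f_i)$, we get $(ii)$.

Conversely, assume (\ref{latt}), $(i)$ and $(ii)$. The induced map carries $\lambda_{ij}$ to a distribution concentrated on the $i$th factor. A convolution of product measures is a product measure, so the variables $L_i+K'_i$ are independent. By (\ref{latt}), the distribution of $(L_1,\dots,L_m)$ is invariant under $\prod K'_i$. It is therefore the invariant lift of a product measure, and is itself a product measure. This direction does not use the invertibility of $A$.

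If the $X_j$ are totally disconnected, then so are the $X_j/K_j$. The $\gamma_j$ are then degenerate, and $(ii)$ holds automatically. Lifting the $\lambda_{ij}$ to $G_{ij}$ turns $(i)$ into (\ref{td}). $\Box$

\bigskip

\prf{Proof of Theorem 1} Statement 1 follows from Lemma~4.

\prf{Statement 2} Let $(\mu_j)$ be a nontrivial solution. Since $A$ is nonsingular, Theorem~3 gives balls $K_j$, $K'_i$ satisfying (\ref{latt}) and (\ref{td}). Denote their radii by $r_j$ and $r'_i$. If all $K_j$ were zero, then all $K'_i$ and $G_{ij}$ would be zero, and the solution would be trivial. So some $K_j$ is nonzero. Then all $K'_i$ are nonzero, the subgroup $\prod K_j=A^{-1}(\prod K'_i)$ is open, and all $K_j$ are nonzero.

By Lemma~3, $r'_i=|\alpha_{ii}|r_i$. Hence for $i\ne j$
\[
G_{ij}\subset\{x:\alpha_{jj}x\in K'_j\}=K_j\subset G_{jj}.
\]
By (\ref{td}), $\mu_j$ is concentrated on a coset of $G_{jj}$. This means that for $i\ne j$
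\[
|\alpha_{ij}|R(\mu_j)\le r'_i=|\alpha_{ii}|r_i\le|\alpha_{ii}|r(\mu_i).
\]
So (\ref{main}) holds. It obviously holds for trivial solutions as well.

Conversely, assume (\ref{main}), and let some $\mu_j$ be nondegenerate. Then $r(\mu_i)>0$ for $i\ne j$. Hence $R(\mu_i)>0$, and so $r(\mu_j)>0$ too. By (\ref{main}), all the diameters are finite. Put $K_j=S(\mu_j)$ and $K'_i=\alpha_{ii}K_i$. Since $r(\mu_j)\le R(\mu_j)$, Lemma~3 gives (\ref{latt}). Also, (\ref{main}) says that $H(\mu_j)\subset G_{jj}$. So $\mu_j$ has the form (\ref{td}), with $\lambda_{jj}$ a shift of $\mu_j$ and $\lambda_{ij}=E_0$ for $i\ne j$. By Theorem~3, $(\mu_j)$ is a solution.

\prf{Statement 3} Write $r(\mu_j)=p^{s_j}$ and $R(\mu_j)=p^{s_j+\delta_j}$. Any such pair of values is attained by the half-sum of the Haar distributions of the two balls with these radii. Condition (\ref{main}) becomes
\begin{equation}\label{diff}
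s_j-s_i\le c_{ij},\qquad c_{ij}=\log_p\frac{|\alpha_{ii}|}{|\alpha_{ij}|}-\delta_j,\qquad i\ne j .
\end{equation}
Inequality (\ref{cyc}) says that $\sum_{\tau(j)\ne j}c_{\tau(j)j}\ge0$. So it holds for all $\tau$ if and only if the sum of the integers $c_{ij}$ along every directed cycle is nonnegative. This is the usual solvability criterion for (\ref{diff}). Necessity follows by summation. For sufficiency, let $s_j$ be the least sum of the $c_{ik}$ along a directed path, possibly empty, which ends at $j$.

For the last assertion, note that decreasing the $\delta_k$ preserves (\ref{cyc}). So it is enough to take $\delta_j=1$ and $\delta_k=0$ for $k\ne j$. Since weights are powers of $p$, (\ref{cyc}) then fails exactly when a maximal permutation moves $j$. $\Box$

\bigskip

\prf{Proof of Theorem 2} Statement 1 is the case $J=\emptyset$ of Statement 2, so we prove the latter. Let $V$ be the span of the columns $a_j$, $j\notin C$, and put $\zeta=\sum_{j\notin C}\xi_ja_j$. No linear relation between the columns involves an index from $C$. So each $a_j$, $j\notin C$, is a linear combination of the other such columns. If $A_B$ is nonsingular, then
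\[
\Omega_p^m=V\oplus\bigoplus_{j\in C}\Omega_pa_j,
\]
and the $a_j$, $j\in B\setminus C$, form a basis of $V$. Whether the forms are independent depends only on the distributions of $\zeta$ and of the $\xi_j$, $j\in C$.

\prf{Necessity} Take a nontrivial solution with the given set $J$, and choose $B$ by Lemma~4. By (\ref{basis}), the subgroup $H$ of the distribution of $\zeta$ is
\[
\Gamma=\sum_{j\notin C}H_ja_j=\bigoplus_{j\in B\setminus C}H_ja_j .
\]
Apply Theorem~3 to the variables $\zeta$ and $\xi_j$, $j\in C$, and to the isomorphism $(v,(x_j))\mapsto v+\sum_{j\in C}x_ja_j$ of $V\times\Omega_p^C$ onto $\Omega_p^m$. Give $\zeta$ the index $0$. Its distribution is a shift of $m_{K_0}*\lambda_{10}*\dots*\lambda_{m0}$, where $\sigma(\lambda_{i0})\subset G_{i0}$.

The subgroups $\Gamma_i=H(\lambda_{i0})\subset G_{i0}$ lie in $\Gamma$, so they are compact, and $\Gamma=K_0+\Gamma_1+\dots+\Gamma_m$. Hence
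\[
m_\Gamma=m_{K_0}*m_{\Gamma_1}*\dots*m_{\Gamma_m}
\]
is again of the form (\ref{td}). By Theorem~3, the forms stay independent if $\zeta$ is given the distribution $m_\Gamma$. In other words, the distributions $\mu_j$, $j\in C$, and $m_{H_j}$, $j\in B\setminus C$, form a nontrivial solution for $A_B$. In this solution $\delta_j\ge1$ for $j\in J\cap C$. Statement~3 of Theorem~1 now gives (\ref{rect}).

\prf{Sufficiency} Assume (\ref{rect}). By Theorem~1 there is a nontrivial solution for $A_B$ with $\delta_j=1$ for $j\in J\cap C$ and $\delta_j=0$ for all other $j\in B$. After shifts, $\mu_j=m_{K_j}$ with $K_j\ne\{0\}$ for $j\in B\setminus C$. The subgroup $\Gamma=\bigoplus_{j\in B\setminus C}K_ja_j$ is open in $V$. For $j\notin B$ choose a nonzero ball $K_j$ with $K_ja_j\subset\Gamma$, and put $\mu_j=m_{K_j}$. Then $\zeta$ has the distribution $m_\Gamma$, and we obtain a solution for $A$.

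Now apply Lemma~5 with $M=\{1,\dots,n\}\setminus C$ and $M_0=J\setminus C$. It replaces the $\mu_j$, $j\in J\setminus C$, by nondegenerate distributions with $r(\mu_j)=0$ and leaves the distribution of $\zeta$ unchanged. The new distributions are not idempotent, so this is the required solution. $\Box$

\head{Remark 1} Let $L_1=\xi_1+\xi_2$ and $L_2=\xi_1+\alpha\xi_2$, where $|\alpha|=p^{-k}$. As in \cite{Fe}, we may assume that $k\ge0$. The matrix is tight if and only if $|1-\alpha|=1$. In this case Theorem~1 shows that the forms are independent if and only if
\[
p^{-k}R(\mu_2)\le r(\mu_1)\quad\mbox{and}\quad R(\mu_1)\le r(\mu_2).
\]
Condition (\ref{cyc}) reads $\delta_1+\delta_2\le k$, which gives the three cases of the main theorem of \cite{Fe}. For $n=3$, Theorem~1 contains the criterion of \cite{My} in a different form.

\bigskip

For two forms and $n\ge3$, Theorem~2 becomes very simple.

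\head{Corollary 1}{\it Let $n\ge3$, $L_1=\xi_1+\dots+\xi_n$ and $L_2=\alpha_1\xi_1+\dots+\alpha_n\xi_n$, where $\alpha_j\in\Omega_p\setminus\{0\}$.

$(i)$ If $|\alpha_j-\alpha_k|<\max(|\alpha_j|,|\alpha_k|)$ for all $j,k$, then every solution is trivial.

$(ii)$ Suppose that for some $j$ all $\alpha_k$, $k\ne j$, are equal to the same $\alpha$, and that $|\alpha-\alpha_j|=|\alpha|=|\alpha_j|$. Then $\mu_j$ is idempotent in every solution, and there is a solution in which no other $\mu_k$ is idempotent.

$(iii)$ In all other cases there is a solution with no idempotent $\mu_j$.}

\prf{Proof} The matrix $A_{\{j,k\}}$ is tight if and only if $|\alpha_j-\alpha_k|=\max(|\alpha_j|,|\alpha_k|)$. This gives $(i)$. The set $C$ is empty unless all $\alpha_k$, $k\ne j$, equal some $\alpha\ne\alpha_j$, and then $C=\{j\}$. If $J\cap C=\emptyset$, then (\ref{rect}) holds automatically. If $J\cap C=\{j\}$, the two weights in (\ref{rect}) are $|\alpha|$ and $|\alpha_j|$, and (\ref{rect}) holds exactly when they differ. $\Box$

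\bigskip

The next result is a $p$-adic analogue of the Ghurye--Olkin theorem. It does not assume that the block matrix $A$ is invertible.

\head{Corollary 2}{\it Let $X_j=X'_i=\Omega_p^d$ and $\alpha_{ij}\in GL_d(\Omega_p)$ for $i,j=1,\dots,n$. Then $(\mu_j)$ is a solution if and only if $(\ref{latt})$ and $(\ref{td})$ hold for some compact subgroups $K_j$, $K'_i$.}

\prf{Proof} Sufficiency was proved in Theorem~3 without using invertibility. For necessity, let $V_j$ and $V'_i$ be the linear spans of the subgroups $H$ of the distributions of $\xi_j$ and $L_i$. After shifts, $\xi_j$ takes values in $V_j$. By independence, $A(\prod V_j)=\prod V'_i$. In particular $\alpha_{jj}V_j\subset V'_j$, so $\dim V_j\le\dim V'_j$ for all $j$. Hence $A$ maps $\prod V_j$ isomorphically onto $\prod V'_i$, and Theorem~3 applies to this restriction. $\Box$

\head{Remark 2} The invertibility of $A$ cannot be omitted from Theorem~3, even on $\Omega_p$. Take $L_1=\xi_1+\xi_2+\xi_3$ and $L_2=\xi_1+p\xi_2+p^2\xi_3$. Here $C=\emptyset$ and $A_{\{1,2\}}$ is tight. By Theorem~2 there is a nontrivial solution with $r(\mu_j)=0$ for all $j$. If (\ref{latt}) and (\ref{td}) held for it, then all $K_j$, $K'_i$ and $G_{ij}$ would be zero, and the solution would be trivial. Thus for $m<n$ a nontrivial solution may have no nondegenerate idempotent factors at all.

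\end{document}
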